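\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{kernel}}
\newtheorem*{thmC}{Theorem \ref{real}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
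\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\large\bf On a quantum version of the Rees--Suschkewitsch theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the von Neumann bialgebras that have a faithful normal idempotent state, assuming neither cancellation nor a counit. This includes every comultiplication on a II$_1$ factor. They are the Rees matrix semigroups in which a rigid C*-tensor category takes the place of the group. As a consequence, every compact semitopological quantum semigroup with a tracial state has a canonical Suschkewitsch category. This category need not come from a quantum group: every countable rigid C*-tensor category arises from a comultiplication on a factor, and every unitary fusion category arises on the hyperfinite II$_1$ factor.
\end{abstract}

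\section{Introduction}

Let $\Gamma$ be a group, let $\mathcal X,\mathcal Y$ be sets and let $p:\mathcal Y\times\mathcal X\to\Gamma$ be a map, called the sandwich function. The \emph{Rees matrix semigroup} $\mathcal X\times\Gamma\times\mathcal Y$ has the product
\begin{equation}\label{rees}
(x,g,y)(x',g',y')=(x,\;g\,p(y,x')\,g',\;y').
\end{equation}
Such semigroups enter the theory of a compact semitopological semigroup $S$ through two theorems.
\begin{itemize}
\item[(a)] The kernel of $S$, that is, its smallest ideal, is a Rees matrix semigroup over a compact group $\Gamma$, the Suschkewitsch group of $S$. This is the Rees--Suschkewitsch theorem (see \cite{BJM}). That $\Gamma$ is a topological group is the joint continuity theorem of Ellis \cite{Ellis}.
\item[(b)] An idempotent probability measure on $S$ lives on a Rees matrix subsemigroup, where it has the form $\mu_{\mathcal X}\times\mathrm{Haar}_\Gamma\times\mu_{\mathcal Y}$. This is due to Heble--Rosenblatt and Pym \cite{HR,Pym}.
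\end{itemize}

Compact semitopological quantum semigroups were introduced by Daws \cite{Daws}. Das and Mrozinski \cite{DM}, extending \cite{MT}, showed that such an object is a compact quantum group if it has weak cancellation, or if it has a bounded counit and a faithful invariant state. Idempotent states have been studied on quantum groups \cite{Pal,FS} and on quantum semigroups with weak cancellation \cite{KKS}. In the classical case, each of these hypotheses reduces $\mathcal X$ and $\mathcal Y$ to points.

We treat the general case here. The natural guess is that $\Gamma$ should become a compact quantum group, and this is false. The correct data, which we call a \emph{Rees system} (Definition \ref{system}), are a rigid C*-tensor category $\cC$, actions of $\cC$ on two von Neumann algebras $X$ and $Y$, and a family $P$ of sandwich matrices over $Y\ot X$. A Rees system $\cR$ defines a von Neumann bialgebra $M(\cR)$. It is generated by $X$, $Y$ and the entries of partial isometries $U^\pi$, $\pi\in\cC$, with
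\begin{equation}\label{coprod}
\Delta(x)=x\ot1,\qquad \Delta(y)=1\ot y,\qquad \Delta(U^\pi)=U^\pi_1P^\pi U^\pi_2 .
\end{equation}

\begin{thmA}[{\bf Quantum Rees--Suschkewitsch theorem}]
A von Neumann bialgebra has a faithful normal idempotent state if and only if it is isomorphic to $M(\cR)$ for a Rees system $\cR$. The system $\cR$ is unique up to equivalence. Restriction is a bijection from the faithful normal idempotent states onto the pairs of faithful normal states on $X$ and $Y$.
\end{thmA}

The trace of a II$_1$ factor is idempotent for any comultiplication, so the theorem describes all comultiplications on II$_1$ factors. It also gives the quantum form of (b) for idempotent states with central support (Corollary \ref{pym}). Our quantum form of (a) is the following.

\begin{thmB}[{\bf The Suschkewitsch category}]
A compact semitopological quantum semigroup with a tracial state has an idempotent tracial state $\omega$ such that $\omega\star\tau\star\omega=\omega$ for all tracial states $\tau$. The von Neumann algebra generated in the GNS representation of $\omega$ is of the form $M(\cR)$, and the category of $\cR$ does not depend on $\omega$.
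\end{thmB}

The categories which appear go far beyond those of compact quantum groups.

\begin{thmC}
\begin{enumerate}
\item Every rigid C*-tensor category with countably many irreducible classes is the category of a Rees system for which $M(\cR)$ is a factor.
\item For a unitary fusion category, $M(\cR)$ can be taken to be the hyperfinite II$_1$ factor.
\item $M(\cR)$ can be taken finite-dimensional if and only if the category is a unitary fusion category with integer dimensions.
\end{enumerate}
\end{thmC}

Fusion categories with integer dimensions are the representation categories of semisimple quasi-Hopf algebras \cite{ENO}. So already for a finite quantum semigroup, whose coproduct is unital and strictly coassociative, the substitute for a maximal subgroup may be only quasi-coassociative.

Several ingredients have antecedents. As an algebra, $M(\cR)$ is a variant of the Longo--Rehren and symmetric enveloping constructions \cite{LR,Popa,JP}. The sandwich matrices of Section \ref{sec5} are adapted from the regular half-braidings of \cite{NY}. Part (3) of Theorem \ref{real} parallels the result of Evans and Jones \cite{EJ} that a fusion category acts on a tensor product spin chain exactly when it is integral; as they do, we use $K$-theory in one direction and the regular object in the other. Liu et al.\ \cite{Liu} obtained an eight-dimensional bialgebra without counit from an anomalous $\mathbb Z_2$-symmetry of a spin chain, and found a twisted pointed category in it by semisimplification (compare Example \ref{czx}).

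Our results concern von Neumann algebras and assert no joint continuity, which fails for \eqref{rees} when $p$ is only separately continuous. Idempotent states with non-central support are not covered; they lead to hypergroups even for finite quantum groups \cite{Pal,FS}. We also leave open which infinite categories occur on II$_1$ factors.

In Section \ref{sec2} we fix notation and construct $M(\cR)$. Section \ref{sec3} contains the proof of the structure theorem. Section \ref{sec4} applies it to compact semitopological quantum semigroups, and Section \ref{sec5} deals with the realisation of categories.

\section{Rees matrix quantum semigroups}\label{sec2}

For von Neumann algebras, $\ot$ is the spatial von Neumann tensor product. A \emph{von Neumann bialgebra} is a pair $(M,\Delta)$, where $\Delta:M\to M\ot M$ is a coassociative normal unital $*$-homomorphism. We write $\mu\star\nu=(\mu\ot\nu)\Delta$, and call a state $\omega$ \emph{idempotent} if $\omega\star\omega=\omega$. For modular theory we refer to \cite{Tak}.

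A \emph{matrix over} a von Neumann algebra $N$ is an element of $B(L,K)\ot N$, where the \emph{index spaces} $K,L$ are arbitrary Hilbert spaces. It is a \emph{column} if $L=\IC$. Normal completely bounded maps are applied to matrices entrywise. In a product, each matrix acts as the identity on the index spaces that do not belong to it, and reorderings of index spaces are suppressed. The subscripts $1,2,3$ are leg numbers in a tensor product of algebras; they never refer to index spaces.

A rigid C*-tensor category $\cC$ has a simple unit $\one$, subobjects and finite direct sums (see \cite[Chapter 2]{NT}). We write $\pi\sigma$ for the tensor product of objects, $d_\pi$ for the dimension, and $\Irr\ni\one$ for a set of representatives of the irreducible objects. We use standard solutions $R_\pi:\one\to\bar\pi\pi$, $\bar R_\pi:\one\to\pi\bar\pi$ of the conjugate equations. The transpose of $t:\pi\to\sigma$ is $t^\vee:\bar\sigma\to\bar\pi$; it satisfies $t^{\vee\vee}=t$ and $t^{*\vee}=t^{\vee*}$. For $\sigma$ irreducible, $\cB(\sigma,\tau)$ is a maximal family of isometries $\sigma\to\tau$ with orthogonal ranges.

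\subsection{Classical Rees matrix semigroups}

Let $\Gamma$ in \eqref{rees} be compact, and let $\pi$ be a finite-dimensional unitary representation of $\Gamma$. Put $U(x,g,y)=\pi(g)$ and $P=\pi\circ p$. For $s=(x,g,y)$ and $s'=(x',g',y')$ we have
\[
U(ss')=U(s)\,P(y,x')\,U(s').
\]
Thus $U$ is a representation of the semigroup up to a factor defined on $\mathcal Y\times\mathcal X$. The functions of $x$ alone are those with $f(ss')=f(s)$, and the functions of $y$ alone are those with $f(ss')=f(s')$. These three relations are \eqref{coprod}, and they make sense without points.

\subsection{Rees systems}

Let $X$ be a von Neumann algebra. The normal, not necessarily unital, $*$-homomorphisms $\ph:X\to B(K)\ot X$ form a C*-tensor category. A morphism $\ph\to\ph'$ is a matrix $s$ over $X$ with $s=s\ph(1)$ and $s\ph(x)=\ph'(x)s$. The tensor product is composition on objects, and $s\ot s'=s\,\ph(s')$ if $s$ has source $\ph$. This is the usual description of $X$-$X$-bimodules: $\ph$ corresponds to $\ph(1)(K\ot L^2(X))$, with $X$ acting on the left through $\ph$.

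A \emph{left action} $F$ of $\cC$ on $X$ is a unitary tensor functor into this category. We denote its values on objects by $\ph_\pi:X\to B(K_\pi)\ot X$. A \emph{right action} $G$ on $Y$, with values $\psi_\pi:Y\to B(L_\pi)\ot Y$, is a left action of $\cC$ with the reversed tensor product. After replacing $\cC$ by an equivalent category we may treat both functors as strict. Then
\[
\ph_{\pi\sigma}=\ph_\pi\ph_\sigma,\quad F(1_\pi\ot t)=\ph_\pi(F(t)),\qquad
\psi_{\pi\sigma}=\psi_\sigma\psi_\pi,\quad G(t\ot1_\sigma)=\psi_\sigma(G(t)).
\]

\begin{dfn}\label{system}
A \emph{Rees system} $\cR=(\cC,X,Y,F,G,P)$ consists of a rigid C*-tensor category $\cC$, a left action $F$ and a right action $G$ on $\sigma$-finite von Neumann algebras $X$ and $Y$, and matrices $P^\pi\in B(K_\pi,L_\pi)\ot Y\ot X$ such that
\begin{itemize}
\item[(S1)] $P^\pi P^{\pi*}=\psi_\pi(1)_1$ and $P^{\pi*}P^\pi=\ph_\pi(1)_2$;
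\item[(S2)] $G(t)_1P^\pi=P^\sigma F(t)_2$ for all $t:\pi\to\sigma$;
\item[(S3)] $P^{\one}=1$ and $P^{\pi\sigma}=(\psi_\sigma\ot\id)(P^\pi)\,(\id\ot\ph_\pi)(P^\sigma)$.
\end{itemize}
An \emph{equivalence} of Rees systems consists of isomorphisms of the algebras, a unitary monoidal equivalence of the categories, and unitary monoidal isomorphisms of the actions which carry $P$ to $P'$.
\end{dfn}

\begin{ex}
(1) For \eqref{rees}, with probability measures on $\mathcal X$ and $\mathcal Y$ and a measurable $p$, take $\cC=\mathrm{Rep}\,\Gamma$, $X=L^\infty(\mathcal X)$, $Y=L^\infty(\mathcal Y)$, $\ph_\pi(x)=1\ot x$, $\psi_\pi(y)=1\ot y$ and $P^\pi=\pi\circ p$.

(2) For a compact quantum group take its representation category, $X=Y=\IC$, the forgetful functor for both $F$ and $G$, and $P^\pi=1$.
\end{ex}

\subsection{The bialgebra of a Rees system}

Fix $\cC,F,G$ and faithful normal states $\omega_X,\omega_Y$ on $X,Y$. A \emph{model} is a von Neumann algebra $N$ containing commuting unital copies of $X$ and $Y$, together with matrices $U^\pi\in B(L_\pi,K_\pi)\ot N$ such that
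\begin{itemize}
\item[(M1)] $U^\pi U^{\pi*}=\ph_\pi(1)$, $\ U^{\pi*}U^\pi=\psi_\pi(1)$, $\ U^\pi x=\ph_\pi(x)U^\pi$, $\ yU^\pi=U^\pi\psi_\pi(y)$;
\item[(M2)] $U^\one=1$, $\ U^{\pi\sigma}=U^\pi U^\sigma$, and $F(t)U^\pi=U^\sigma G(t)$ for $t:\pi\to\sigma$.
\end{itemize}
A \emph{coefficient} of $U^\pi$ is an element $\xi^*U^\pi\eta\in N$, where $\xi$ is a column over $X$ and $\eta$ is a column over $Y$. A state on $N$ is \emph{canonical} if it sends $xy$ to $\omega_X(x)\omega_Y(y)$ and vanishes on the coefficients of $U^\pi$ for all $\pi\in\Irr\setminus\{\one\}$.

\begin{lem}\label{models}
In a model, the linear span $\cA$ of the coefficients is a $*$-algebra, and the adjoint of a coefficient of $U^{\bar\pi}$ is a coefficient of $U^\pi$. If two models have faithful normal canonical states, then their algebras $\cA''$ are isomorphic by a map which respects $X$, $Y$, the $U^\pi$ and the states.
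\end{lem}

\begin{proof}
By (M1) and (M2),
\begin{equation}\label{prod}
(\xi^*U^\pi\eta)(\xi'^*U^\sigma\eta')=\xi^*\ph_\pi(\xi'^*)\,U^{\pi\sigma}\,\psi_\sigma(\eta)\eta'.
\end{equation}
Write $R=R_\pi$, $\bar R=\bar R_\pi$. From $F(R)=U^{\bar\pi}U^\pi G(R)$ we get $U^\pi G(R)=U^{\bar\pi*}F(R)$. Consider a coefficient $\xi^*U^{\bar\pi}\eta$, where we may assume $\xi=\ph_{\bar\pi}(1)\xi$. Using a conjugate equation in the last step,
\begin{equation}\label{adj}
\begin{split}
F(\bar R)^*\ph_\pi(\xi)\,U^\pi\,\psi_\pi(\eta^*)G(R)&=\eta^*F(\bar R)^*U^\pi G(R)\xi\\
&=\eta^*U^{\bar\pi*}\ph_{\bar\pi}(F(\bar R)^*)F(R)\xi=\eta^*U^{\bar\pi*}\xi .
\end{split}
\end{equation}
This proves the first sentence. Decomposing $\pi$, we see that a canonical state sends $\xi^*U^\pi\eta$ to $\sum_{w\in\cB(\one,\pi)}\omega_X(\xi^*F(w))\,\omega_Y(G(w)^*\eta)$. Together with \eqref{prod} and \eqref{adj}, this shows that the joint $*$-moments of the coefficients are the same in all models. The GNS construction gives the isomorphism.
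\end{proof}

\begin{prop}\label{exist}
There is a model with a faithful normal canonical state.
\end{prop}

\begin{proof}
Let $\sF_\pi=\ph_\pi(1)(K_\pi\ot L^2(X))$ and $\sG_\pi=\psi_\pi(1)(L_\pi\ot L^2(Y))$, with $X$ and $Y$ acting through $\ph_\pi$ and $\psi_\pi$. Note that $\sF_{\sigma\pi}=\ph_\pi(1)(K_\pi\ot\sF_\sigma)$ and $\sG_{\pi\sigma}=\psi_\pi(1)(L_\pi\ot\sG_\sigma)$. Put
\[
\cH=\bigoplus_{\sigma\in\Irr}\sF_\sigma\ot\sG_{\bar\sigma},\qquad \Omega=\Omega_X\ot\Omega_Y\in\sF_\one\ot\sG_\one,
\]
where $\Omega_X,\Omega_Y$ are the GNS vectors. For any object $\tau$, with any standard conjugate, define
\[
j_\tau=\sum_{\sigma\in\Irr}\ \sum_{w\in\cB(\sigma,\tau)}d_\sigma^{-1/2}F(w^*)\ot G(w^\vee):\ \sF_\tau\ot\sG_{\bar\tau}\to\cH .
\]
For $t:\tau\to\tau'$, expanding $tw$ in the basis $\cB(\sigma,\tau')$ gives
\begin{equation}\label{dinat}
j_{\tau'}(F(t)\ot1)=j_\tau(1\ot G(t^\vee)).
\end{equation}

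\emph{The matrices.} We define $U^\pi$ from $\psi_\pi(1)(L_\pi\ot\cH)=\bigoplus_\tau\sF_\tau\ot\sG_{\pi\bar\tau}$ to $\ph_\pi(1)(K_\pi\ot\cH)=\bigoplus_\sigma\sF_{\sigma\pi}\ot\sG_{\bar\sigma}$ by
\begin{equation}\label{defU}
U^\pi j_\tau=j_{\tau\bar\pi}\,(F(1_\tau\ot R_\pi)\ot1)\quad\text{on }\sF_\tau\ot\sG_{\pi\bar\tau}
\end{equation}
for $\tau\in\Irr$, and extend it by zero. By \eqref{dinat}, formula \eqref{defU} then holds for every $\tau$. The $(\sigma,\tau)$ block of $U^\pi$ is
\[
\sum_{w\in\cB(\sigma,\tau\bar\pi)}F(v_w)\ot G(w^\vee),\qquad v_w=(d_\tau/d_\sigma)^{1/2}(w^*\ot1_\pi)(1_\tau\ot R_\pi).
\]
By Frobenius reciprocity the $v_w$ form a family $\cB(\tau,\sigma\pi)$. So for fixed $\sigma$ the isometries $v_w$ decompose $\sigma\pi$, and for fixed $\tau$ the isometries $w^{\vee*}$ decompose $\pi\bar\tau$. Hence $U^\pi$ is unitary between the two spaces. Its blocks intertwine the actions of $X$ and of $Y$, which gives (M1).

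Applying \eqref{defU} twice and using $R_{\pi\pi'}=(1\ot R_\pi\ot1)R_{\pi'}$ gives $U^\pi U^{\pi'}=U^{\pi\pi'}$. For $t:\pi\to\pi'$ we have $(1\ot t)R_\pi=(t^\vee\ot1)R_{\pi'}$, so \eqref{dinat} for $1_\tau\ot t^\vee$ gives
\[
F(t)U^\pi j_\tau=j_{\tau\bar\pi'}\big(F(1_\tau\ot R_{\pi'})\ot G(t\ot1_{\bar\tau})\big)=U^{\pi'}G(t)j_\tau .
\]
With $t=1$ this also shows that $U^\pi$ is independent of the choice of $R_\pi$. Thus (M2) holds. Let $M=\cA''\subset B(\cH)$. The vector state of $\Omega$ is canonical, because the $(\one,\one)$ block of $U^\pi$ is zero for $\pi\in\Irr\setminus\{\one\}$.

\emph{Faithfulness.} Let $\kappa\in\Irr$, and let $r:L^2(X)\to\sF_\kappa$ and $r':L^2(Y)\to\sG_{\bar\kappa}$ be bounded left module maps. Their amplifications map $\sF_\tau$ to $\sF_{\kappa\tau}$ and $\sG_{\tau}$ to $\sG_{\tau\bar\kappa}$, naturally in $\tau$. Define $D$ on $\cH$ by $Dj_\tau=j_{\kappa\tau}(r\ot r')$ for $\tau\in\Irr$. If $\sigma\subset\kappa\tau$ with $\sigma,\tau\in\Irr$, then $d_\kappa^{-1}\le d_\tau/d_\sigma\le d_\kappa$. Hence each block row and each block column of $D$ contains at most $d_\kappa^2$ terms, each of norm at most $d_\kappa^{1/2}\|r\|\|r'\|$, and $D$ is bounded. By \eqref{dinat} its defining formula holds for all $\tau$. So $D$ commutes with every $U^\pi$ by \eqref{defU}. It also commutes with $X$ and $Y$, hence with the $*$-algebra $\cA$. The vectors $D\Omega=d_\kappa^{-1/2}\,r\Omega_X\ot r'\Omega_Y$ are total in $\cH$, as bounded vectors are dense in any normal module. Therefore $\Omega$ is cyclic for $M'$ and separating for $M$.
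\end{proof}

\begin{thm}\label{construct}
Let $\cR$ be a Rees system, and let $M=\cA''$ be as above, with canonical state $\omega$. Then \eqref{coprod} defines a von Neumann bialgebra $M(\cR)=(M,\Delta)$, and $\omega$ is a faithful normal idempotent state on it.
\end{thm}

\begin{proof}
We check that $X\ot1$, $1\ot Y$ and the matrices $U^\pi_1P^\pi U^\pi_2$ make $M\ot M$ a model. Condition (M1) follows from (S1), since $P^\pi$ commutes with $X\ot1$ and $1\ot Y$. Naturality follows from (S2). Multiplicativity follows from (S3) and
\[
U_1^\pi P^\pi U_2^\pi\,U_1^\sigma P^\sigma U_2^\sigma
=U^{\pi\sigma}_1\,(\psi_\sigma\ot\id)(P^\pi)(\id\ot\ph_\pi)(P^\sigma)\,U^{\pi\sigma}_2 .
\]
Every normal slice, in either leg, of $\xi_1^*U_1^\pi P^\pi U_2^\pi\eta_2$ is a coefficient of $U^\pi$. So $\id\ot\omega$ and $\omega\ot\id$ annihilate this element for $\pi\in\Irr\setminus\{\one\}$, and $\omega\ot\omega$ is canonical. Lemma \ref{models} now provides $\Delta$, with $(\omega\ot\omega)\Delta=\omega$. Both iterates of $\Delta$ send $U^\pi$ to $U^\pi_1P^\pi_{12}U^\pi_2P^\pi_{23}U^\pi_3$, and they agree on $X$ and $Y$.
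\end{proof}

By Lemma \ref{models}, equivalent Rees systems with corresponding states give isomorphic bialgebras. The proof of Theorem \ref{main} will show that the choice of $\omega_X,\omega_Y$ does not matter.

\section{The general framework}\label{sec3}

In this section $(M,\Delta)$ is a von Neumann bialgebra with a faithful normal idempotent state $\omega$, and $\Omega\in L^2(M)$ is the GNS vector. Note that $\Delta$ is injective. We extract a Rees system from $(M,\Delta)$ and show that it determines $(M,\Delta)$.

\subsection{Some observations}

Put $E_X=(\id\ot\omega)\Delta$, $E_Y=(\omega\ot\id)\Delta$ and
\[
X=\{x\in M:\Delta(x)=x\ot1\},\qquad Y=\{y\in M:\Delta(y)=1\ot y\}.
\]
The computation in the next proof goes back to \cite{VD}.

\begin{lem}\label{XY}
$E_X$ and $E_Y$ are the $\omega$-preserving conditional expectations onto $X$ and $Y$, and $(\id\ot E_X)\Delta(m)=E_X(m)\ot1$. The algebras $X$ and $Y$ commute, $X\cap Y=\IC$, and $\omega(xy)=\omega(x)\omega(y)$.
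\end{lem}

\begin{proof}
The map $E_X$ is idempotent, preserves $\omega$ and fixes $X$. If $x=E_X(x)$, then
\[
(\omega\ot\omega)\big(|\Delta(x)-x\ot1|^2\big)=2\omega(x^*x)-2\operatorname{Re}\omega(x^*E_X(x))=0,
\]
so $x\in X$. The same argument applies to $E_Y$. Coassociativity gives $(\id\ot E_X)\Delta=\Delta E_X$. The last sentence follows by applying $\Delta$.
\end{proof}

\begin{dfn}
A \emph{Rees matrix} is a partial isometry $U\in B(L,K)\ot M$ such that $UU^*$ is over $X$, $U^*U$ is over $Y$, and $P^U:=U_1^*\Delta(U)U_2^*$ is over $Y\ot X$. A \emph{morphism} $U\to V$ is a pair $(S,T)$ of matrices over $X$ and $Y$ respectively, with $S=VTU^*$ and $T=V^*SU$.
\end{dfn}

A morphism satisfies $SU=VT$, and we often identify it with $S$. Since $\Delta(UU^*)=(UU^*)_1$ and $\Delta(U^*U)=(U^*U)_2$, we have
\[
\Delta(U)=U_1P^UU_2,\qquad P^UP^{U*}=(U^*U)_1,\qquad P^{U*}P^U=(UU^*)_2 .
\]
We call $u=U_1P^U=\Delta(U)U_2^*$ the \emph{cocycle} of $U$. It is a matrix over $M\ot X$. If $v$ is the cocycle of $V$, then a matrix $S=VV^*SUU^*$ over $X$ is a morphism $U\to V$ if and only if
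\begin{equation}\label{mor}
S_1u=vS_2 .
\end{equation}
Indeed, $\Delta(V^*SU)=V_2^*v^*S_1uU_2$, and this equals $(V^*SU)_2$ exactly when \eqref{mor} holds. Equivalently, $T_1P^U=P^VS_2$.

The definitions have a left-right symmetry. Flipping $\Delta$ exchanges $X$ and $Y$, and the Rees matrices of the flipped bialgebra are the matrices $U^*$.

\begin{lem}\label{category}
With the product $UV$, the Rees matrices form a C*-tensor category with simple unit, subobjects and direct sums, whose endomorphism algebras are von Neumann algebras. The formulas
\[
\ph_U(x)=UxU^*,\quad F(S,T)=S,\qquad \psi_U(y)=U^*yU,\quad G(S,T)=T
\]
define a left action on $X$ and a right action on $Y$, and the matrices $P^U$ satisfy {\rm(S1)--(S3)}.
\end{lem}

\begin{proof}
As $U^*U$ commutes with $X$, the map $\ph_U$ is a $*$-homomorphism and $Ux=\ph_U(x)U$. As $P^U$ commutes with $X\ot1$,
\begin{equation}\label{phi}
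\Delta(\ph_U(x))=ux_1u^*=\ph_U(x)_1 ,
\end{equation}
so $\ph_U(x)$ is over $X$. The statements for $\psi_U$ are symmetric. For a morphism we have $S\ph_U(x)=VTxU^*=VxTU^*=\ph_V(x)S$, and similarly for $T$.

Since $U^*U$ commutes with $VV^*$, the product $UV$ is a partial isometry, with range projection $\ph_U(VV^*)$ and source projection $\psi_V(U^*U)$. Moreover
\[
P^{UV}=V_1^*P^UV_1\;U_2P^VU_2^*=(\psi_V\ot\id)(P^U)(\id\ot\ph_U)(P^V).
\]
So $UV$ is a Rees matrix and (S3) holds; (S1) and (S2) were noted above. Clearly $\ph_{UV}=\ph_U\ph_V$ and $\psi_{UV}=\psi_V\psi_U$. For morphisms $(S,T):U\to V$ and $(S',T'):U'\to V'$ we have
\[
S\ph_U(S')\,UU'=VTS'U'=VV'\,T'\psi_{U'}(T),
\]
and we take $(S\ph_U(S'),T'\psi_{U'}(T))$ as their tensor product. The axioms hold because $F$ is faithful and preserves all the operations. The morphism spaces are $\sigma$-weakly closed by \eqref{mor}, and $\End(1)=X\cap Y=\IC$. A projection $(S,T)\in\End(U)$ gives the subobject $SU=UT$, and direct sums are block diagonal matrices.
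\end{proof}

Let $\cC(M)$ be the full subcategory of the objects which have a conjugate. With the data of Lemma \ref{category} it forms a Rees system $\cR(M)$, whose definition does not involve $\omega$. The Rees matrices themselves make $M$ a model.

\begin{lem}\label{orth}
If $\Hom(1,U)=0$, then $E_X$ and $\omega$ vanish on the coefficients of $U$. Conversely, if $\omega$ vanishes on them, then $\Hom(1,U)=0$.
\end{lem}

\begin{proof}
Let $\eta$ be a column over $Y$ and put $S=E_X(U\eta)$. Applying $\id\ot E_X$ to $\Delta(U\eta)=u(U\eta)_2$ gives $S_1=uS_2$. So $S\in\Hom(1,U)$, and $E_X(\xi^*U\eta)=\xi^*S$. For the converse, if $(S,T)\in\Hom(1,U)$, then $S^*S=S^*UT$ is a coefficient of $U$.
\end{proof}

Hence $\omega$ is canonical for the states $\omega|_X$ and $\omega|_Y$. By Lemma \ref{models} and \eqref{prod}, coefficients of non-isomorphic irreducible objects of $\cC(M)$ are orthogonal in $L^2(M)$. It remains to show that there are enough such objects.

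\subsection{Preliminary results}

Given a matrix $u$ over $M\ot X$, call a column $c$ over $M$ an \emph{eigencolumn} of $u$ if $\Delta(c)=uc_2$. For example, the columns of a Rees matrix are eigencolumns of its cocycle.

\begin{lem}\label{cocycle}
Let $e\in B(K)\ot X$ be a projection, and let $u\in B(K)\ot M\ot X$ satisfy
\[
(\Delta\ot\id)(u)=u_{12}u_{23},\qquad uu^*=e_1,\qquad u^*u\le e_2 .
\]
Then $u^*u=e_2$, and $u$ is the cocycle of a Rees matrix $U$ with $UU^*=e$.
\end{lem}

\begin{proof}
Put $q=u^*u$. Then
\[
(\Delta\ot\id)(q)=u_{23}^*q_{12}u_{23}\le u_{23}^*e_2u_{23}=q_{23}.
\]
The faithful map $\omega\ot\omega\ot\id$ sends both sides to $(\omega\ot\id)(q)$, so equality holds. Conjugating by $u_{23}$, whose range projection is $e_2$, gives $q=e_2$.

The eigencolumns of $u$ form a $\sigma$-weakly closed right $Y$-module. They satisfy $c=ec$ and $c^*c'\in Y$, as one sees by applying $\Delta$. In particular the polar part $\lim_{\varepsilon\to0}c(c^*c+\varepsilon)^{-1/2}$ of an eigencolumn is an eigencolumn. For any column $\xi$ over $X$, the identity for $(\Delta\ot\id)(u)$ shows that
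\begin{equation}\label{eig}
(\id\ot\omega)(u\xi_2)
\end{equation}
is an eigencolumn. If $\zeta\in K\ot L^2(M)$ is orthogonal to the ranges of all of these, then $u^*(\zeta\ot\Omega)=0$, so $e\zeta=0$. Thus the range projections of the eigencolumns have supremum $e$.

Choose a maximal family of non-zero partially isometric eigencolumns with orthogonal ranges, and let $U$ be the matrix with these columns. Then $\Delta(U)=uU_2$, and $U^*U$ is over $Y$. For any eigencolumn $c$, the column $c-U(U^*c)$ is an eigencolumn with range orthogonal to that of $U$. By maximality it is zero, so $UU^*=e$. Finally $P^U=U_1^*u$ is over $M\ot X$, and
\[
(\Delta\ot\id)(P^U)=U_2^*u_{12}^*u_{12}u_{23}=U_2^*u_{23}=P^U_{23}.
\]
Hence $P^U$ is over $Y\ot X$.
\end{proof}

We now build the analogue of the regular representation. Regard $L^2(X)=\overline{X\Omega}$ as a subspace of $L^2(M)$, and choose an isometry of right $X$-modules $\iota:L^2(M)\to K\ot L^2(X)$. For $m\in M$, the operator $h(m)=\iota m|_{L^2(X)}$ is a column over $X$. The map $h$ is normal, completely bounded and injective, and
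\[
h(m)^*h(n)=E_X(m^*n),\qquad h(mx)=h(m)x .
\]
The range projections of the $h(m)$ have supremum $e=\iota\iota^*$. For $a\in M$ put
\[
\rho_a(m)=(\id\ot\omega)\big((1\ot a^*)\Delta(m)\big).
\]
This is an $X$-bimodule map, and the maps $\rho_a$ have no common kernel.

\begin{lem}\label{regular}
There is a Rees matrix $W$ with $WW^*=e$ whose cocycle $u$ satisfies
\begin{equation}\label{reg}
u^*h(m)_1=(\id\ot h)\Delta(m)\qquad(m\in M).
\end{equation}
We have $\ph_W(x)h(m)=h(xm)$. For each $a\in M$ there is an eigencolumn $c_a$ of $u$ with $c_a^*h(m)=\rho_a(m)$ for all $m$.
\end{lem}

\begin{proof}
By Lemma \ref{XY},
\[
\big((\id\ot h)\Delta(m)\big)^*(\id\ot h)\Delta(n)=(\id\ot E_X)\Delta(m^*n)=h(m)_1^*h(n)_1 .
\]
So \eqref{reg} defines a partial isometry $u$ on $K\ot L^2(M)\ot L^2(X)$ with $uu^*=e_1$ and $u^*u\le e_2$. It commutes with $M'\ot X'$, hence is a matrix over $M\ot X$. Coassociativity gives
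\[
(\Delta\ot\id)(u^*)h(m)_1=(\id\ot\id\ot h)(\id\ot\Delta)\Delta(m)=u_{23}^*u_{12}^*h(m)_1 .
\]
Both $(\Delta\ot\id)(u^*)$ and $u_{23}^*u_{12}^*$ vanish on $1-e_1$, so they are equal. Lemma \ref{cocycle} yields $W$. By \eqref{phi},
\[
\ph_W(x)_1h(m)_1=ux_1(\id\ot h)\Delta(m)=u(\id\ot h)\Delta(xm)=h(xm)_1 .
\]
For $c_a$ take \eqref{eig} with $\xi=h(a)$; the stated formula follows from \eqref{reg}.
\end{proof}

\begin{prop}\label{rigid}
Every Rees matrix is a direct sum of irreducible objects of $\cC(M)$.
\end{prop}

\begin{proof}
An object with a conjugate is a finite sum of irreducible objects with conjugates \cite[Section 2.2]{NT}. By Zorn's lemma it is therefore enough to show that every non-zero Rees matrix $V$ has a non-zero subobject with a conjugate.

Let $v$ be the cocycle of $V$, and let $c$ be an eigencolumn of $v$. The cocycle of $WV$ is $uW_2vW_2^*=u\,(\id\ot\ph_W)(v)$. By Lemma \ref{regular},
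\[
u\,(\id\ot\ph_W)(v)\,h(c)_2=u\,(\id\ot h)(vc_2)=u\,(\id\ot h)\Delta(c)=h(c)_1 .
\]
So $h(c)\in\Hom(1,WV)$ by \eqref{mor}. In particular $h(c_a)\in\Hom(1,WW)$. Consider the morphism
\[
Z=(1_W\ot h(c)^*)(h(c_a)\ot1_V):\ V\longrightarrow WWV\longrightarrow W .
\]
By Lemma \ref{regular} again,
\[
Z=\ph_W(h(c)^*)\,h(c_a)\,VV^*=h\big(h(c)^*c_a\big)VV^*=h\big(\rho_a(c)^*\big).
\]
Here $h(c)^*c_a$ is the row whose entries are $h(c_k)^*c_a=\rho_a(c_k)^*$, where the $c_k$ are the entries of $c$, and the last step uses $c=VV^*c$. Take for $c$ a non-zero column of $V$, and choose $a$ with $\rho_a(c)\ne0$. Then $Z\ne0$.

Let $i:V_0\to V$ be an isometry onto a non-zero spectral projection of $Z^*Z$ for an interval $[\varepsilon,\infty)$, $\varepsilon>0$. There is $A:W\to V_0$ with $AZi=1$. The morphisms
\[
r=(A\ot1_W)h(c_a):1\to V_0W,\qquad s=h(c)^*(1_W\ot i):WV_0\to1
\]
then satisfy $(1\ot s)(r\ot1)=1_{V_0}$. It follows that $q=(s\ot1)(1\ot r)\in\End(W)$ satisfies $(1\ot q)r=r$ and $q^2=q$. Let $k:W_0\to W$ be an isometry onto the range projection of $q$, and put $k'=k^*q$, so that $kk'=q$ and $k'k=1$. For $r_0=(1\ot k')r$ and $s_0=s(k\ot1)$ we get
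\[
(1\ot s_0)(r_0\ot1)=1_{V_0},\qquad (s_0\ot1)(1\ot r_0)=k'qk=1_{W_0}.
\]
These are the conjugate equations for $V_0$ and $W_0$.
\end{proof}

\begin{prop}\label{generate}
The coefficients of the objects of $\cC(M)$ span a $\sigma$-weakly dense subspace of $M$.
\end{prop}

\begin{proof}
Let $N$ be the closure of this span. By Lemma \ref{models} it is a von Neumann algebra containing $X$ and $Y$. By Proposition \ref{rigid} it is generated by $X$, $Y$ and the entries of all Rees matrices, a description which is left-right symmetric.

\emph{Step 1: $N\Omega$ is dense in $L^2(M)$.} We have $\rho_a(m)=(c_a^*W)W^*h(m)\in N$, since $c_a^*W$ is over $Y$. So $\Delta(M)\subset N\ot M$, and by symmetry $\Delta(M)\subset M\ot N$. By \eqref{reg}, the range of $u^*$ is then contained in $L^2(M)\ot\iota(\overline{N\Omega})$. But $u^*u=e_2$, so this range is $L^2(M)\ot\iota(L^2(M))$.

\emph{Step 2: $N$ is invariant under the modular group $\sigma^\omega$.} The algebras $X$ and $Y$ are invariant by Lemma \ref{XY}. Let $V\in B(L',K')\ot M$ be an irreducible Rees matrix with cocycle $v$, and put $f=VV^*$. On $f(B(K')\ot M)f$ consider the faithful normal conditional expectations $E_X$ and
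\[
E'(z)=VE_Y(V^*zV)V^*=(\omega\ot\id)(v^*\Delta(z)v).
\]
The second leg of $v$ is in $X$, so Lemma \ref{XY} gives
\[
E_XE'(z)=(\omega\ot\id)(v^*E_X(z)_1v)=E'E_X(z).
\]
If $S$ lies in the ranges of both expectations, then $(S,V^*SV)\in\End(V)=\IC$. Hence $E_XE'=\chi(\cdot)f$ for a faithful normal state $\chi$ which is invariant under $E_X$ and $E'$.

Regard $\chi$ as a state on $B(K')\ot M$ with support $f$, and put $\chi'=\chi(V\cdot V^*)$ on $B(L')\ot M$. Then $\chi E_X=\chi$ and $\chi'E_Y=\chi'$. The weights $\Tr\ot\omega$ are invariant under these expectations too. So the Connes cocycles
\[
a_s=[D\chi:D(\Tr\ot\omega)]_s,\qquad b_s=[D\chi':D(\Tr\ot\omega)]_s
\]
are matrices over $X$ and $Y$ respectively. They satisfy $b_s=V^*a_s\sigma^\omega_s(V)$, $a_sa_s^*=f$ and $a_s^*a_s=\sigma_s^\omega(f)$. Therefore $\sigma_s^\omega(V)=a_s^*Vb_s$ is a matrix over $N$.

By Step 2 and Takesaki's theorem there is an $\omega$-preserving conditional expectation onto $N$. By Step 1 it is the identity.
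\end{proof}

\begin{lem}\label{recog}
Let $\mathcal D$ be a rigid C*-tensor category and $\Phi:\mathcal D\to\cC(M)$ a unitary tensor functor. Suppose that $\omega$ vanishes on the coefficients of $\Phi(\pi)$ for every irreducible $\pi\not\cong\one$, and that the coefficients of all the $\Phi(\pi)$ span a $\sigma$-weakly dense subspace. Then $\Phi$ is an equivalence.
\end{lem}

\begin{proof}
By Lemma \ref{orth}, $\Phi$ is bijective on $\Hom(\one,\pi)$ for every $\pi$. By Frobenius reciprocity it is fully faithful. An irreducible object outside its essential image would have coefficients orthogonal to a dense subspace of $L^2(M)$, so it would be zero.
\end{proof}

\subsection{Main result}

\begin{thm}[{\bf Quantum Rees--Suschkewitsch theorem}]\label{main}
A von Neumann bialgebra has a faithful normal idempotent state if and only if it is isomorphic to $M(\cR)$ for a Rees system $\cR$. The system $\cR$ is unique up to equivalence. Restriction is a bijection from the faithful normal idempotent states onto the pairs of faithful normal states on $X$ and $Y$.
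\end{thm}

\begin{proof}
One implication is Theorem \ref{construct}. Let $(M,\Delta,\omega)$ be as in this section. Then $M$ is a model for $\cR(M)$, the state $\omega$ is canonical, and $M=\cA''$ by Proposition \ref{generate}. Lemma \ref{models} identifies $M$ with $M(\cR(M))$, built from $\omega|_X$ and $\omega|_Y$. The coproducts agree, since both satisfy \eqref{coprod}.

For uniqueness, let $M=M(\cR)$ with $\cR=(\cC,X,Y,F,G,P)$. We saw in the proof of Theorem \ref{construct} that $(\id\ot\omega)\Delta$ annihilates the coefficients of $U^\pi$ for $\pi\in\Irr\setminus\{\one\}$. It sends $xy$ to $\omega(y)x$. Hence its range is the given algebra $X$, and likewise for $Y$. The $U^\pi$ are therefore Rees matrices, with $\ph_{U^\pi}=\ph_\pi$, $\psi_{U^\pi}=\psi_\pi$ and $P^{U^\pi}=P^\pi$. By Lemma \ref{recog}, the functor $\pi\mapsto U^\pi$, $t\mapsto(F(t),G(t))$ is an equivalence. So $\cR$ is equivalent to $\cR(M)$, which depends only on $(M,\Delta)$.

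A faithful normal idempotent state is canonical, hence determined by its restrictions. Conversely, let $\mu,\nu$ be faithful normal states on $X,Y$. For any normal state $\lambda$ on $M$ we have $\omega\star\lambda\star\omega=(\omega\ot\lambda)\Delta E_X=\omega$. So $\mu E_X\star\omega\star\nu E_Y$ is a faithful normal idempotent state, and it restricts to $\mu$ and $\nu$. Applying the first paragraph to this state shows that $M(\cR)$ is independent of $\omega_X$ and $\omega_Y$.
\end{proof}

\begin{cor}\label{II1}
Let $M$ be a II$_1$ factor and let $\Delta:M\to M\ot M$ be any coassociative normal unital $*$-homomorphism. Then $(M,\Delta)\cong M(\cR)$ for a Rees system $\cR$, unique up to equivalence.
\end{cor}

\begin{proof}
The state $(\tr\ot\tr)\Delta$ is tracial, so it equals $\tr$.
\end{proof}

\section{The kernel of a compact semitopological quantum semigroup}\label{sec4}

Following \cite{Daws,DM}, a \emph{compact semitopological quantum semigroup} is a unital C*-algebra $A$ with a unital $*$-homomorphism $\Delta:A\to A^{**}\ot A^{**}$, such that the normal extension of $\Delta$ is coassociative and all normal left and right slices of $\Delta(A)$ lie in $A$. Convolution on $A^*$ is then separately weak* continuous. We identify states and $\Delta$ with their normal extensions.

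\subsection{Idempotent states}

Let $\omega$ be an idempotent state on $A$ whose support $z\in A^{**}$ is central. This holds for traces, for KMS states, and for all states when $A$ is commutative. The algebra $M_\omega=zA^{**}$ is the one generated in the GNS representation. From $(\omega\ot\omega)\Delta(1-z)=0$ we get $(z\ot z)\Delta(1-z)=0$. Hence $m\mapsto(z\ot z)\Delta(m)$ makes $M_\omega$ a von Neumann bialgebra, on which $\omega$ is faithful and idempotent. Theorem \ref{main} gives the analogue of the Heble--Rosenblatt--Pym theorem.

\begin{cor}\label{pym}
For every idempotent state $\omega$ with central support, $M_\omega\cong M(\cR)$ for a Rees system $\cR$, and $\omega$ is the canonical state determined by $\omega|_X$ and $\omega|_Y$.
\end{cor}

Only the bialgebra $A^{**}$ was used, so the same statement holds for the locally compact quantum semigroups of \cite{KKS}.

Compact quantum groups appear in special cases. If $X$ or $Y$ is a type I factor, its bimodules form the category of Hilbert spaces. Then $\cC$ has a fibre functor, so it is the representation category of a compact quantum group \cite{Wor}. If $\omega$ is invariant on both sides, then $X=Y=\IC$. The matrices $U^\pi P^\pi$ are then finite-dimensional unitary corepresentations, and the norm closure of $\cA$ is a compact quantum group. This is the known von Neumann algebraic counterpart (cf.\ \cite{KV}) of the converse Haar theorem of \cite{DM}.

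\subsection{The Suschkewitsch category}

\begin{thm}\label{kernel}
Let $(A,\Delta)$ be a compact semitopological quantum semigroup with a tracial state. There is an idempotent tracial state $\omega$ such that $\omega\star\tau\star\omega=\omega$ for all tracial states $\tau$. We have $M_\omega\cong M(\cR)$, and up to unitary monoidal equivalence the category $\cC(M_\omega)$ of $\cR$ does not depend on the choice of $\omega$.
\end{thm}

\begin{proof}
The tracial states form a compact convex semitopological semigroup $\mathcal T$. It contains an idempotent $\omega$ for which $\omega\star\mathcal T\star\omega$ is a group \cite[Chapter 1]{BJM}. Let $\gamma$ belong to this group, and let $\lambda$ be a cluster point of the averages $\frac1n\sum_{k=1}^n\gamma^{\star k}$. Then $\lambda=\omega\star\lambda\star\omega$ and $\lambda\star\gamma=\lambda$, so $\gamma=\omega$. This proves existence, and Corollary \ref{pym} applies to $\omega$.

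Let $\omega'$ be another such state. Then
\[
\theta=\tfrac14(\omega+\omega\star\omega'+\omega'\star\omega+\omega')
\]
is an idempotent tracial state. By symmetry it is enough to prove $\cC(M_\theta)\simeq\cC(M_\omega)$. Since $\omega\le4\theta$, multiplication by the support of $\omega$ is a normal surjection $r:M_\theta\to M_\omega$ which respects the coproducts. Applied entrywise, it gives a unitary tensor functor $\cC(M_\theta)\to\cC(M_\omega)$.

Write $X_\theta,Y_\theta$ and $X_\omega,Y_\omega$ for the algebras of Lemma \ref{XY}. On $M_\theta$ put $E=(\id\ot\theta)\Delta$ and $E'=(\id\ot\omega)\Delta$. From $\omega=\omega\star\theta\star\omega$ we get $E'=E'EE'$. As $E'$ fixes $X_\theta$, this means $E'=EE'$. So $X_\omega=rE'(M_\theta)=r(X_\theta)$, and similarly $Y_\omega=r(Y_\theta)$. Hence the coefficients of $r(U)$ are exactly the images of those of $U$, and together they span a dense subspace of $M_\omega$.

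Let $m$ be a coefficient of an irreducible $U\not\cong1$ in $\cC(M_\theta)$. Then $E'(m)$ is again a coefficient of $U$, so $E'(m)=EE'(m)=0$ by Lemma \ref{orth}. Thus $\omega(m)=\omega(E'(m))=0$. Lemma \ref{recog} completes the proof.
\end{proof}

We call $\cC(M_\omega)$ the \emph{Suschkewitsch category} of $(A,\Delta)$. For $A=C(S)$ one may take for $\omega$ the Haar measure of a maximal subgroup $\Gamma$ of the kernel, and the category is $\mathrm{Rep}\,\Gamma$.

\subsection*{A comparison with the classical proof}

The classical argument selects a minimal idempotent point $\epsilon\in S$ and obtains the group as $\epsilon S\epsilon$. The sets $\mathcal X$ and $\mathcal Y$ are the idempotents of $S\epsilon$ and $\epsilon S$. In our terms, evaluation at $\epsilon$ turns $F$ into a fibre functor, and so turns the category into a group. A quantum semigroup may have no points, and Section \ref{sec3} proceeds in the opposite order: it finds $X$ and $Y$ first, and then the representations. Idempotence of $\omega$ forces isometric cocycles to be unitary (Lemma \ref{cocycle}), and the non-zero morphism $Z$ of Proposition \ref{rigid} replaces the existence of inverses. The next section shows that the remaining step, the choice of a fibre functor, is impossible in general.

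\section{Realisation of tensor categories by quantum semigroups}\label{sec5}

Actions of tensor categories are plentiful, so the problem is to find sandwich matrices. We reduce it to a comparison of projections.

\begin{lem}\label{sandwich}
Let $F$ and $G$ be a left and a right action of $\cC$ on $X$ and $Y$, and let $p\in X$ be a projection. Suppose that the projection
\[
q=\bigoplus_{\sigma\in\Irr}\psi_{\bar\sigma}(1)\ot\ph_\sigma(p)
\]
over $Y\ot X$ is Murray--von Neumann equivalent to $1\in Y\ot X$. Then there are matrices $P^\pi$ satisfying {\rm(S1)--(S3)}.
\end{lem}

\begin{proof}
For $\sigma,\tau\in\Irr$ and $w:\tau\to\pi\sigma$ put
\[
\tilde w=(d_\sigma/d_\tau)^{1/2}(w^\vee\ot1_\pi)(1_{\bar\sigma}\ot R_\pi):\ \bar\sigma\to\bar\tau\pi .
\]
By Frobenius reciprocity, the linear map $w\mapsto\tilde w$ takes a family $\cB(\tau,\pi\sigma)$ to a family $\cB(\bar\sigma,\bar\tau\pi)$. Let $Q^\pi$ be the matrix over $Y\ot X$ whose $(\tau,\sigma)$ block is
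\[
\sum_{w\in\cB(\tau,\pi\sigma)}G(\tilde w)\ot F(w^*)\ph_{\pi\sigma}(p).
\]
This does not depend on the choice of basis. For fixed $\sigma$ the $w$ decompose $\pi\sigma$, and for fixed $\tau$ the $\tilde w$ decompose $\bar\tau\pi$. Hence
\[
Q^{\pi*}Q^\pi=(\id\ot\ph_\pi)(q),\qquad Q^\pi Q^{\pi*}=(\psi_\pi\ot\id)(q).
\]
For $t:\pi\to\pi'$ we have $((t\ot1)w)^\sim=(1\ot t)\tilde w$, which gives $G(t)_1Q^\pi=Q^{\pi'}F(t)_2$. Next let $w\in\cB(\kappa,\pi\tau)$ and $w'\in\cB(\tau,\pi'\sigma)$, with $\tau$ running over $\Irr$. The isometries $(1_\pi\ot w')w$ form a family $\cB(\kappa,\pi\pi'\sigma)$, and $((1\ot w')w)^\sim=(\tilde w\ot1_{\pi'})\tilde w'$. Therefore
\[
Q^{\pi\pi'}=(\psi_{\pi'}\ot\id)(Q^\pi)\,(\id\ot\ph_\pi)(Q^{\pi'}).
\]
Choose a column $z$ over $Y\ot X$ with $z^*z=1$ and $zz^*=q$. By the identities above, the matrices $P^\pi=(\psi_\pi\ot\id)(z^*)\,Q^\pi\,(\id\ot\ph_\pi)(z)$ satisfy (S1)--(S3).
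\end{proof}

We use two realisation theorems. A rigid C*-tensor category with countably many irreducible classes has a fully faithful unitary tensor functor into the finite index bimodules of the factor $L(\mathbb F_\infty)$ \cite{BHP}. For a unitary fusion category, that is, one with finitely many irreducible classes, the same holds with the hyperfinite II$_1$ factor \cite{HY}. Applied to $\cC$ and to its reverse, these results provide left and right actions.

\begin{thm}\label{real}
Let $\cC$ be a rigid C*-tensor category.
\begin{enumerate}
\item If $\Irr$ is countable, then $\cC$ is the category of a Rees system $\cR$ for which $M(\cR)$ is a factor.
\item If $\Irr$ is finite, then $M(\cR)$ can be taken to be the hyperfinite II$_1$ factor.
\item $M(\cR)$ can be taken finite-dimensional if and only if $\Irr$ is finite and all $d_\pi$ are integers.
\end{enumerate}
\end{thm}

\begin{proof}
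(1) Take fully faithful actions on $X_0=Y_0=L(\mathbb F_\infty)$, and let $M_0\subset B(\cH)$ be the algebra of Proposition \ref{exist}, built from the traces. The right action of $B=X_0\ot Y_0$ on $\cH$ commutes with $M_0$, and $\Omega$ is a $B$-central vector. So if $m\in B'\cap M_0$, then $m\Omega$ is $B$-central. The $B$-bimodules $\sF_\sigma\ot\sG_{\bar\sigma}$ are irreducible, and non-trivial for $\sigma\ne\one$. Hence $m\Omega\in\IC\Omega$, and $M_0$ is a factor.

Now let $X=X_0\ot B(\ell^2)$ and $Y=Y_0\ot B(\ell^2)$, with $\cC$ acting trivially on $B(\ell^2)$. By Lemma \ref{models} the corresponding algebra is the factor $M_0\ot B(\ell^2\ot\ell^2)$. Take $p=1$ in Lemma \ref{sandwich}. The projection $q$ has a separable index space, and its summand for $\sigma=\one$ is $1$. Since $Y\ot X$ is properly infinite, $q\sim1$.

(2) Take fully faithful actions on hyperfinite II$_1$ factors $X$ and $Y$. The function $\pi\mapsto(\Tr\ot\tr)(\ph_\pi(1))$ is a positive character of the fusion ring, so it equals $d_\pi$. The same is true for $\psi_\pi$. Thus $q$ has trace $\tr(p)\sum_\sigma d_\sigma^2$. Choosing $p$ with $\tr(p)=(\sum_\sigma d_\sigma^2)^{-1}$ gives $q\sim1$. As in (1), $M(\cR)$ is a factor. It contains $X$, and it lies in the commutant of the right action of $X\ot Y$ on $\cH$. This commutant is a hyperfinite II$_1$ factor, because $\cH$ has finite dimension over $X\ot Y$. So $M(\cR)$ is the hyperfinite II$_1$ factor by \cite{Connes}.

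(3) Suppose that $M(\cR)$ is finite-dimensional. Then $\Irr$ is finite, by the orthogonality of coefficients. A bimodule with a conjugate over a finite-dimensional algebra is finite-dimensional, so $\ph_\pi(1)$ and $\psi_\pi(1)$ define classes in $K_0$. By (S1),
\[
[\psi_\pi(1)]\ot[1]=[1]\ot[\ph_\pi(1)]\quad\text{in }K_0(Y)\ot K_0(X).
\]
Hence $[\ph_\pi(1)]=n_\pi[1]$ with $n_\pi$ rational. The function $\pi\mapsto n_\pi$ is a positive character of the fusion ring, so $n_\pi=d_\pi$. Being a rational algebraic integer, $d_\pi$ is an integer.

Conversely, suppose that $\Irr$ is finite and the dimensions are integers. The object $\Lambda=\bigoplus_\sigma\sigma^{\oplus d_\sigma}$ satisfies $\pi\Lambda\cong\Lambda^{\oplus d_\pi}\cong\Lambda\pi$. Let $X=Y=\End(\Lambda)$. After a choice of unitary isomorphisms, $\ph_\pi(x)=1_\pi\ot x$ and $\psi_\pi(y)=y\ot1_\pi$ define a left and a right action. Identify $K_0(X)$ and $K_0(Y)$ with the fusion ring, so that $[1]=[\Lambda]$. Let $p$ be the projection onto $\one\subset\Lambda$. Then
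\[
[q]=\sum_\sigma[\Lambda\bar\sigma]\ot[\sigma]=[\Lambda]\ot\sum_\sigma d_\sigma[\sigma]=[1]\ot[1].
\]
So $q\sim1$ and Lemma \ref{sandwich} applies. The space $\cH$ is finite-dimensional, hence so is $M(\cR)$.
\end{proof}

In particular, the Suschkewitsch categories of finite quantum semigroups are exactly the integral unitary fusion categories. The Fibonacci and Haagerup categories, which have no fibre functor, arise from comultiplications on the hyperfinite II$_1$ factor. We end with an example that can be checked by hand.

\begin{ex}\label{czx}
Let $M\cong M_2(\IC)\oplus M_2(\IC)$ be generated by commuting self-adjoint unitaries $x,y$ and a unitary $U$, subject to
\[
Ux=-xU,\qquad Uy=-yU,\qquad U^2=xy .
\]
Put $P=\frac12(1\ot1+y\ot1+1\ot x-y\ot x)$. Then $(U_1PU_2)^2=x\ot y$, so \eqref{coprod} defines a coproduct. The trace which vanishes on the seven monomials $x^ay^bU^c\ne1$, $a,b,c\in\{0,1\}$, is faithful and idempotent. The algebras $X$ and $Y$ are generated by $x$ and $y$, and the irreducible Rees matrices are $1$ and $U$, up to isomorphism. The unitary morphism $t=(x,y):1\to UU$ satisfies $1_U\ot t=-t\ot1_U$, because $\ph_U(x)=-x$. So $\cC(M)$ is the category of $\mathbb Z_2$-graded Hilbert spaces with the non-trivial associator, which is not the representation category of any compact quantum group.
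\end{ex}

\begin{thebibliography}{99}\small
\bibitem{BJM} J.~F. Berglund, H.~D. Junghenn and P. Milnes, \emph{Analysis on semigroups}, Wiley, 1989.
\bibitem{BHP} A. Brothier, M. Hartglass and D. Penneys, Rigid C*-tensor categories of bimodules over interpolated free group factors, \emph{J. Math. Phys.} 53 (2012); arXiv:1208.5505.
\bibitem{Connes} A. Connes, Classification of injective factors, \emph{Ann. of Math.} 104 (1976), 73--115.
\bibitem{DM} B. Das and C. Mrozinski, On a quantum version of Ellis joint continuity theorem, arXiv:1502.02469.
\bibitem{Daws} M. Daws, Non-commutative separate continuity and weakly almost periodicity for Hopf von Neumann algebras, \emph{J. Funct. Anal.} 269 (2015), 683--704.
\bibitem{Ellis} R. Ellis, Locally compact transformation groups, \emph{Duke Math. J.} 24 (1957), 119--125.
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005), 581--642.
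\bibitem{EJ} D.~E. Evans and C. Jones, An operator algebraic approach to fusion category symmetry on the lattice, arXiv:2507.05185.
\bibitem{FS} U. Franz and A. Skalski, On idempotent states on quantum groups, \emph{J. Algebra} 322 (2009), 1774--1802.
\bibitem{HY} T. Hayashi and S. Yamagami, Amenable tensor categories and their realizations as AFD bimodules, \emph{J. Funct. Anal.} 172 (2000), 19--75.
\bibitem{HR} M. Heble and M. Rosenblatt, Idempotent measures on a compact topological semigroup, \emph{Proc. Amer. Math. Soc.} 14 (1963), 177--184.
\bibitem{JP} C. Jones and D. Penneys, Realizations of algebra objects and discrete subfactors, \emph{Adv. Math.} 350 (2019), 588--661.
\bibitem{KKS} P. Kasprzak, F. Khosravi and P.~M. So{\l}tan, Kawada--It\^o--Kelley theorem for quantum semigroups, arXiv:1905.11726.
\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.
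\bibitem{Liu} Y. Liu, A. Molnar, X.-Q. Sun, F. Verstraete, K. Kato and L. Lootens, Trading mathematical for physical simplicity: bialgebraic structures in matrix product operator symmetries, arXiv:2509.03600.
\bibitem{LR} R. Longo and K.-H. Rehren, Nets of subfactors, \emph{Rev. Math. Phys.} 7 (1995), 567--597.
\bibitem{MT} G.~J. Murphy and L. Tuset, Aspects of compact quantum group theory, \emph{Proc. Amer. Math. Soc.} 132 (2004), 3055--3067.
\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, SMF, 2013.
\bibitem{NY} S. Neshveyev and M. Yamashita, Drinfeld center and representation theory for monoidal categories, \emph{Comm. Math. Phys.} 345 (2016), 385--434.
\bibitem{Pal} A. Pal, A counterexample on idempotent states on a compact quantum group, \emph{Lett. Math. Phys.} 37 (1996), 75--77.
\bibitem{Popa} S. Popa, Symmetric enveloping algebras, amenability and AFD properties for subfactors, \emph{Math. Res. Lett.} 1 (1994), 409--425.
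\bibitem{Pym} J.~S. Pym, Idempotent probability measures on compact semitopological semigroups, \emph{Proc. Amer. Math. Soc.} 21 (1969), 499--501.
\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.
\bibitem{VD} A. Van Daele, The Haar measure on a compact quantum group, \emph{Proc. Amer. Math. Soc.} 123 (1995), 3125--3128.
\bibitem{Wor} S.~L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} 93 (1988), 35--76.
\end{thebibliography}
\end{document}
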